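# Blow-up groupoids without smallness, and a Thom isomorphism for VB-groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debord and Skandalis showed that the index problems of the blow-up and of the deformation of a Lie groupoid along an amenable subgroupoid Γ are equivalent under a smallness hypothesis. They computed these problems when Γ consists of units. We replace smallness by a necessary and sufficient condition for their symbol comparison elements to be invertible, and we identify the defect when it fails. We also extend their computation, in the form of exact sequences, to every amenable Γ. The main tool is a Thom isomorphism for all VB-groupoids over a groupoid with the Haagerup property.

## 1. Introduction

Groupoids are second countable, locally compact and Hausdorff, with Haar systems. C\*-algebras are separable, completions are maximal, and manifolds have pure dimension.

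Let $G\rightrightarrows M$ be a Lie groupoid with algebroid $\mathfrak AG$ and anchor $\natural$. Let $\Gamma\rightrightarrows V$ be a closed Lie subgroupoid, with normal groupoid $\mathcal N\rightrightarrows N=N_V^M$. Put $\mathring G=G|_{M\setminus V}$. The deformation and blow-up groupoids of [DS] are
$$\mathcal D=DNC_+(G,\Gamma)=(G\times\mathbb R_+^*)\sqcup\mathcal N,\qquad \mathcal B=SBlup_{r,s}(G,\Gamma)=\mathring G\sqcup\mathcal{SN}.$$
Their full symbol algebras are $\Sigma_{\mathcal D}=\Psi^*(\mathcal D)/C^*(G\times\mathbb R_+^*)$ and $\Sigma_{\mathcal B}=\Psi^*(\mathcal B)/C^*(\mathring G)$.

Write $\mathrm{Ell}_*$ for the K-theory of the mapping cone of $C_0(\mathcal B^{(0)})\to\Sigma_{\mathcal B}$. This is the group of fully elliptic symbols. It carries the index map $\mathrm{Ind}:\mathrm{Ell}_*\to K_*(C^*\mathring G)$.

### Previous results

For amenable Γ, [DS, Theorem 6.8] gives elements
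$$\hat\beta''\in KK^1(C^*\mathcal{SN},C^*\mathcal N),\qquad \hat\beta_\Sigma\in KK^1(\Sigma_{\mathcal B},\Sigma_{\mathcal D})$$
that intertwine the connecting maps and the index maps of $\mathcal B$ and $\mathcal D$. It proves that they are invertible if $V$ is *$\mathfrak AG$-small*, meaning that the tangency locus
$$V_1=\{x\in V:\ \natural(\mathfrak A_xG)\subset T_xV\}$$
is empty. If moreover $\Gamma=V$, then $\mathrm{Ell}_*\cong K^*(\mathfrak A^*G)$ and $\mathrm{Ind}$ is the analytic index $\mathrm{ind}_G$ [DS, Corollary 6.14]. For particular calculi attached to fibred boundaries, groups of fully elliptic symbols are computed in [Sa, DLR].

For general Γ one needs the K-theory of $\mathcal N$. This is a *VB-groupoid* over Γ, that is, a vector bundle in the category of groupoids. Thom isomorphisms are known for:

- Euclidean representations of Γ [LG, Mo];
- VB-groupoids over a space [DS, Proposition 5.4];
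- certain semidirect products arising from equivariant maps of manifolds or orbifolds [CW, CK].

A general VB-groupoid is only a representation up to homotopy. Carrillo Rouse and Karegar Baneh Kohal record in 2026 that its Thom isomorphism is unknown [CK, Introduction].

### New results

Let $E\rightrightarrows E^0$ be a VB-groupoid over a locally compact groupoid $\Gamma\rightrightarrows V$, with core $C$. Put $d=\operatorname{rk}E^0-\operatorname{rk}C$. In §3 we define $w_1(E)\in H^1(\Gamma;\mathbb Z/2)$ and, when it vanishes, $w_2(E)\in H^2(\Gamma;\mathbb Z/2)$. If $E$ comes from an equivariant map of representations $C\to E^0$, these are the usual obstructions to an orientation and to a spin structure on $E^0-C$.

Let $L$ be the Euclidean Γ-line bundle of class $w_1(E)$, and let $\sigma=w_2(E\oplus L)$. For a Γ-algebra $D$ put
$$D\rtimes_{\tau(E)}\Gamma=\big((D\otimes_VC_0(L))\rtimes_\sigma\Gamma\big)\otimes C_0(\mathbb R^{|d+1|}).$$
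Write $K_*^{\tau(E)}(\Gamma)$ for its K-theory when $D=C_0(V)$. Write $D\rtimes E$ for the crossed product of the pull-back of $D$ to $E$.

**Theorem A.** *Suppose that Γ has the Haagerup property, for example that it is amenable. For every VB-groupoid $E$ over Γ and every nuclear Γ-algebra $D$ there is a KK-equivalence*
$$D\rtimes_{\tau(E)}\Gamma\ \sim\ D\rtimes E,$$
*natural for equivariant homomorphisms in $D$. In particular $K_*(C^*E)\cong K_*^{\tau(E)}(\Gamma)$, and this group is $K_{*+d}(C^*\Gamma)$ if $w_1(E)=w_2(E)=0$.*

*For proper nuclear $D$ the equivalence exists without any hypothesis on Γ.*

Return to $\Gamma\subset G$. We shall see that $V_1$ is closed and Γ-invariant, and that $\Gamma_1=\Gamma|_{V_1}$ acts linearly on $(\mathfrak AG/\mathfrak A\Gamma)|_{V_1}$. Let $\mathcal N_1$ be the semidirect product of this bundle of groups by $\Gamma_1$. Put
$$\tau=\tau(\mathcal N),\quad \tau_1=\tau(\mathcal N_1),\quad G'=G|_{M\setminus V_1},\quad \mathcal N'=\mathcal N|_{N\setminus V_1}.$$

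The restriction $\mathcal D'$ of $\mathcal D$ to the complement of $V_1\times\mathbb R_+$ deforms $\mathcal N'$ to $G'$. Through $ev_1\circ ev_0^{-1}$, this groupoid and its algebroid define maps
$$\delta:K_*(C^*\mathcal N')\to K_*(C^*G'),\qquad \varphi:K^*(\mathfrak A^*\mathcal N')\to K^*(\mathfrak A^*G').$$

**Theorem B.** *Let Γ be amenable. No assumption is made on the position of $V$.*

**(a)** *There are six-term exact sequences*
$$\cdots\to K_{j+1}(C^*\mathcal{SN})\xrightarrow{\hat\beta''}K_j^\tau(\Gamma)\to K_j^{\tau_1}(\Gamma_1)\to K_j(C^*\mathcal{SN})\to\cdots,$$
$$\cdots\to K_{j+1}(\Sigma_{\mathcal B})\xrightarrow{\hat\beta_\Sigma}K_j(\Sigma_{\mathcal D})\to K_j^{\tau_1}(\Gamma_1)\to K_j(\Sigma_{\mathcal B})\to\cdots.$$

**(b)** *The following are equivalent: $\hat\beta''$ is invertible; $\hat\beta_\Sigma$ is invertible; $K_*^{\tau_1}(\Gamma_1)=0$.*

**(c)** *The inclusion identifies $K_*(C^*\mathring G)$ with $K_*(C^*G')$, and there is an exact sequence*
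$$\cdots\to K^j(\mathfrak A^*\mathcal N')\xrightarrow{(\varphi,\,-\mathrm{ind}_{\mathcal N'})}K^j(\mathfrak A^*G')\oplus K_j(C^*\mathcal N')\xrightarrow{a+b}\mathrm{Ell}_j\to K^{j+1}(\mathfrak A^*\mathcal N')\to\cdots$$
*with $\mathrm{Ind}\circ a=\mathrm{ind}_{G'}$ and $\mathrm{Ind}\circ b=\delta$. The group $K_j(C^*\mathcal N')\cong K_{j+1}(C^*\mathcal{SN})$ is described by (a). It equals $K^\tau_j(\Gamma)$ under the conditions of (b).*

**(d)** *If the twisted analytic index maps $\mathrm{ind}^\tau_\Gamma$ and $\mathrm{ind}^{\tau_1}_{\Gamma_1}$ (see §5) are bijective, so is $a$. In particular, for $\Gamma=V$ any closed submanifold,*
$$\mathrm{Ell}_*\cong K^*(\mathfrak A^*G|_{M\setminus V_1}),\qquad \mathrm{Ind}=\mathrm{ind}_{G'}.$$
*If $V$ is $\mathfrak AG$-small, then $a$ is bijective if and only if $\mathrm{ind}^\tau_\Gamma$ is.*

The invertibility statement of [DS] is the case $V_1=\emptyset$ of (b). Their index computation is the case $V_1=\emptyset$, $\Gamma=V$ of (d). Theorem A settles the problem recorded in [CK] for bases with the Haagerup property. For other bases it covers only proper coefficients.

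The proof of Theorem A replaces $E$, over a proper groupoid, by an equivariant family of real Fredholm operators. Spectral cuts give finite-dimensional local models, and we glue their Bott elements using ground states of harmonic oscillators. The use of spectral cuts is borrowed from the construction of index gerbes [Lo], and the use of oscillators from [HKT]. The deformation of an action to the trivial one follows [HS].

## 2. Results used

**(R1)** Le Gall's theory $KK^H$ has products, commutative exterior products, pull-back along generalized morphisms, and descent. The Thom class of an equivariant Euclidean $\mathrm{spin}^c$ bundle is invertible [LG].

**(R2)** Equivalent groupoid dynamical systems have Morita equivalent crossed products [MW]. A crossed product by a semidirect product of groupoids is an iterated crossed product [BM]. Crossed products of nuclear algebras by amenable groupoids, in particular by proper ones, are nuclear [La]. Extensions with nuclear quotient are semisplit.

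**(R3)** Proper groupoids have cut-off functions. There is a universal proper Γ-space $Z\to V$, formed by the positive measures of mass in $(\frac12,1]$ on the fibres $\Gamma^x$ [T1, §6]. Its fibres are convex, and the Haar system gives it a continuous section.

**(R4)** If Γ has the Haagerup property, then $C_0(V)$ is $KK^\Gamma$-equivalent to a proper nuclear Γ-algebra $\mathcal A$. Amenable groupoids have this property, and their C\*-algebras satisfy the UCT [T2].

**(R5)** The group $H^1(\Gamma;\mathbb Z/2)$ classifies equivariant double covers of $V$. The group $H^2(\Gamma;\mathbb Z/2)$ classifies central extensions $\tilde\Gamma$ by $\{\pm1\}$ of localizations of Γ to open covers, up to refinement. There is a natural spectral sequence $H^q(\Gamma^{(p)};\mathbb Z/2)\Rightarrow H^{p+q}(\Gamma;\mathbb Z/2)$ [T3].

If σ is the class of $\tilde\Gamma$, then $D\rtimes_\sigma\Gamma$ denotes the summand of $D\rtimes\tilde\Gamma$ on which the central element $-1$ acts as $-1$. It is well defined up to Morita equivalence.

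**(R6)** Let $\mathbb R^n\rtimes O(n)$ act on $\mathbb C^n$ by real translations and complexified orthogonal maps. Then $C_0(\mathbb C^n)$ is equivariantly KK-equivalent to $\mathbb C$ [Ka, §5].

**(R7)** Let two regular self-adjoint operators on a Hilbert module, and their resolvents, preserve a common dense subspace on which their anticommutator is bounded. Then their sum is regular and self-adjoint on the intersection of their domains. This is a special case of the main theorem of [LM].

## 3. Fredholm models

A VB-groupoid consists of real vector bundles $E\to\Gamma$ and $E^0\to V$ with a groupoid structure $E\rightrightarrows E^0$. Its structure maps are linear over those of Γ, and $r,s$ are fibrewise surjective. The core is $C_x=\ker(s:E_{1_x}\to E^0_x)$, and we put $\partial=r|_C$.

Right multiplication by the zero vector $0_\gamma$ identifies $C_{r\gamma}$ with $\ker(s|_{E_\gamma})$. Hence
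$$r\big(\ker(s|_{E_\gamma})\big)=\partial C_{r\gamma},\qquad \operatorname{coker}\partial_{r\gamma}\cong E_\gamma/(\ker r+\ker s)\cong\operatorname{coker}\partial_{s\gamma}.\tag{1}$$

In §§3.1–3.2, $E$ is a VB-groupoid over a **proper** groupoid $\Lambda\rightrightarrows Z$. Fix a metric on $C$ and a cut-off function $\kappa\ge0$. Thus $\int_{\Lambda^z}\kappa(s\eta)\,d\lambda^z(\eta)=1$, and $r$ is proper on the support of $\kappa\circ s$.

For operators between continuous fields of Hilbert spaces, adjointability is meant locally on the base. An operator is *locally compact* if its product with every compactly supported continuous function on the base is compact.

### 3.1. Construction

A *model* of $E$ consists of a continuous field $Q$ of separable real Hilbert spaces with an isometric Λ-action, and an adjointable family of linear maps $\Phi_\gamma:Q_{s\gamma}\to E_\gamma$. We require that Φ be a groupoid morphism $Q\rtimes\Lambda\to E$, and that its map on units $\phi:Q\to E^0$ satisfy
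$$\phi(Q_z)+\partial C_z=E^0_z\quad\text{for all }z.\tag{2}$$

**Lemma 1.** *Models exist.*

*Proof.* Choose a continuous linear splitting $h_\gamma:E^0_{s\gamma}\to E_\gamma$ of $s$. Put $Q_z=L^2(\Lambda^z;s^*E^0)$, with the action $(\gamma q)(\eta)=q(\gamma^{-1}\eta)$. Define
$$\Phi_\gamma(q)=\int_{\Lambda^{s\gamma}}\kappa(s\eta)\;h_{\gamma\eta}(q(\eta))\cdot h_\eta(q(\eta))^{-1}\,d\lambda^{s\gamma}(\eta).$$
The integrand lies in $E_\gamma$ and is linear in $q(\eta)$. The kernel is continuous and properly supported, so Φ is adjointable.

By left invariance of λ, the vector $\Phi_\gamma(\gamma'q)$ is the integral over $\Lambda^{s\gamma'}$ of $\kappa(s\eta)\,h_{\gamma\gamma'\eta}(q(\eta))\,h_{\gamma'\eta}(q(\eta))^{-1}$. This integrand is composable with that of $\Phi_{\gamma'}(q)$, and their product is the integrand of $\Phi_{\gamma\gamma'}(q)$. Composable pairs form a vector space on which multiplication is linear. Hence
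$$\Phi_\gamma(\gamma'q)\,\Phi_{\gamma'}(q)=\Phi_{\gamma\gamma'}(q).$$

On units, $\phi(q)=\int\kappa(s\eta)\,r(h_\eta(q(\eta)))\,d\lambda^z(\eta)$. Suppose that a linear form $\ell$ on $E^0_z$ kills $\phi(Q_z)$ and $\partial C_z$. Then $\ell\circ r\circ h_\eta=0$ whenever $\kappa(s\eta)>0$. By (1), $\ell\circ r$ also kills $\ker(s|_{E_\eta})$. So it vanishes on $E_\eta$, and $\ell=0$. This proves (2). ∎

Given a model, put
$$P_z=\{(q,\zeta)\in Q_z\oplus C_z:\ \phi q=\partial\zeta\},\qquad T(q,\zeta)=q,\qquad \pi(q,\zeta)=\zeta.$$
Here ζ is an arrow from $0$ to $\phi q$. So
$$\gamma(q,\zeta)=\big(\gamma q,\ \Phi_\gamma(q)\,\zeta\,0_\gamma^{-1}\big)\tag{3}$$
defines a linear action of Λ on $P$, and $T:P\to Q$ is equivariant. The action is adjointable, because its second component is $(q,\zeta)\mapsto(\Phi_\gamma q,\zeta)$ followed by a map of finite rank bundles.

**Lemma 2.** *$P$ is a continuous field. It has an invariant inner product for which $\|T\|\le1$ and for which $1-T^*T$ and $1-TT^*$ are locally compact.*

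*Proof.* By (2), $P$ is the kernel of an adjointable surjection from $Q\oplus C$ onto the finite rank bundle $E^0$. It is therefore complemented, with a finite rank complement. Write $\dagger$ for adjoints with respect to the induced inner product. Then $1-T^\dagger T$ and $1-TT^\dagger$ are locally compact.

Define
$$\|p\|_{\rm new}^2=\|Tp\|^2+\int_{\Lambda^z}\kappa(s\eta)\,\|\pi(\eta^{-1}p)\|^2\,d\lambda^z(\eta).$$
This is invariant. It equals $\langle p,Rp\rangle$, where $R-T^\dagger T$ is the integral of a continuous, properly supported family of finite rank operators. Thus $R-1$ is locally compact.

Each $R_z$ is injective. Indeed, if $\|p\|_{\rm new}=0$, then both components of $\eta^{-1}p$ vanish for some η. By the Fredholm alternative $R_z$ is invertible. A compact perturbation of the identity that is invertible in one fibre is invertible over a neighbourhood. So the two inner products are locally equivalent. The new adjoint is $T^*=R^{-1}T^\dagger$, and the assertions follow. ∎

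### 3.2. Finite-dimensional charts

For $\alpha\in(\frac12,1)$, the set $U_\alpha=\{z:\alpha\notin\operatorname{sp}(T_z^*T_z)\}$ is open and invariant. These sets cover $Z$. Over $U_\alpha$, the spectral projections of $T^*T$ and $TT^*$ for $[0,\alpha)$ are locally compact. Their ranges are therefore finite rank Euclidean Λ-bundles.

The space $Z/\Lambda$ is locally compact, Hausdorff and second countable. So we can choose a countable, locally finite cover of $Z$ by invariant open sets $O_i\subset U_{\alpha_i}$ on which the corresponding bundles $P_i,Q_i$ have constant rank. Order the indices totally, so that $i\le j$ implies $\alpha_i\le\alpha_j$. For $i\le j$ we have, over $O_{ij}=O_i\cap O_j$, orthogonal decompositions
$$P_j=P_i\oplus P_{ij},\qquad Q_j=Q_i\oplus TP_{ij},\qquad\text{with } T^*T\ge\tfrac12\text{ on }P_{ij}.\tag{4}$$

Moreover $T^{-1}(Q_i)=P_i$ and $Q=Q_i+TP$ over $O_i$. Since $\phi(TP)\subset\partial C$, the sequence
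$$0\to P_i\to Q_i\oplus C\xrightarrow{\phi-\partial}E^0\to0\tag{5}$$
is exact over $O_i$. In particular $\operatorname{rk}Q_i-\operatorname{rk}P_i=d$.

Let $\mathcal K$ be the groupoid with unit space $Y=\bigsqcup_iQ_i$ and arrows
$$(q,p,y)\in Y\times_ZP\times_ZY,\qquad q=y+Tp.$$
This arrow goes from $y$ to $q$, and composition adds the middle entries. The arrows between $Q_i$ and $Q_j$ form a finite rank bundle over $O_{ij}$, so $\mathcal K$ is locally compact. The arrows from a given $y$ to $Q_i$ form an affine space over a fibre of $P_i$. Lebesgue measure on these spaces gives a Haar system.

The groupoid Λ acts on $\mathcal K$ by automorphisms preserving this Haar system. So $B=C^*(\mathcal K)$ is a Λ-algebra.

**Lemma 3.** *For every Λ-algebra $D$, the algebras $(D\otimes_ZB)\rtimes\Lambda$ and $D\rtimes E$ are Morita equivalent, naturally in $D$.*

*Proof.* Let $\phi^*E$ be the pull-back groupoid along $\phi:Y\to E^0$. By (5), the map $Y\times_{\phi,r}E\to E^0$, $(y,e)\mapsto s(e)$, is an open surjection. So $\phi^*E$ is equivalent to $E$.

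Define $\mathcal K\rtimes\Lambda\to\phi^*E$ by
$$((q,p,y),\gamma)\longmapsto\big(q,\ (1_{\phi y}+\pi p)\,\Phi_\gamma(\gamma^{-1}y),\ \gamma^{-1}y\big).$$
Linearity of multiplication and (3) give
$$\Phi_\gamma(y+Tp)\,(1_{\phi y}+\pi p)\,\Phi_\gamma(y)^{-1}=1_{\phi(\gamma y)}+\pi(\gamma p).$$
Hence the map is a morphism.

Let $(q,e,y')\in\phi^*E$ lie over γ. There is a unique $\zeta\in C$ with $e\,\Phi_\gamma(y')^{-1}=1_{\phi(\gamma y')}+\zeta$. The unique preimage then has $y=\gamma y'$ and $p=(q-y,\zeta)$. These formulas are continuous, so the map is an isomorphism. Now apply (R2). ∎

### 3.3. The classes $w_1$ and $w_2$

We may multiply $E$ by $\mathbb R^{|d|}$, viewed as a group if $d>0$ and as a space if $d<0$. This tensors $D\rtimes E$ with $C_0(\mathbb R^{|d|})$ and makes $d=0$. We always make this stabilization.

Let $\mathrm{Cl}_i$ be the bundle of real graded Clifford algebras generated by symmetric elements $c(q)$, $q\in Q_i$, and skew elements $\hat c(p)$, $p\in P_i$. The relations are
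$$c(q)^2=|q|^2,\qquad \hat c(p)^2=-|p|^2,\qquad c(q)\hat c(p)=-\hat c(p)c(q).$$
Since the ranks agree, each fibre has exactly two classes of irreducible graded Euclidean modules. They correspond to the orientations of $Q_i\oplus P_i$. The even orthogonal automorphisms of such a module are $\pm1$.

The generators coming from $TP_{ij}\oplus P_{ij}$ act irreducibly on $\bigwedge P_{ij}$ by
$$c(T|T|^{-1}w)=\varepsilon(w)+\iota(w),\qquad \hat c(w)=\varepsilon(w)-\iota(w),\tag{6}$$
where ε and ι denote exterior and interior multiplication. The functor $S\mapsto S\hat\otimes\bigwedge P_{ij}$ takes irreducible $\mathrm{Cl}_i$-modules to irreducible $\mathrm{Cl}_j$-modules. It is bijective on classes and on isomorphisms, and it is associative for $i\le j\le k$.

The classes of modules thus form an equivariant double cover of $Z$. This defines $w_1(E)\in H^1(\Lambda;\mathbb Z/2)$.

Suppose that $w_1(E)=0$, and choose an invariant section of the cover. A *spinor system* over an open set $\Omega\subset Z$ consists of:

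- bundles $S_i$ over $\Omega\cap O_i$ of irreducible modules of the chosen class;
- even orthogonal module isomorphisms $S_j\cong S_i\hat\otimes\bigwedge P_{ij}$, associative for $i\le j\le k$.

Spinor systems exist locally. A small Ω meets finitely many $O_i$, and it lies in some $U_{\alpha_0}$ with $\alpha_0$ below all the corresponding $\alpha_i$. Choose $S_0$ for this extra chart and put $S_i=S_0\hat\otimes\bigwedge P_{0i}$. Any two systems are locally isomorphic, uniquely up to sign, because an isomorphism of any one component extends uniquely to the others.

Choose systems $S^\mu$ on a countable open cover $(\Omega_\mu)$ of $Z$. Consider the quadruples
$$(\mu,\gamma,\nu,\theta),\qquad \theta:\gamma_*S^\nu_{s\gamma}\xrightarrow{\ \cong\ }S^\mu_{r\gamma}.$$
They form a central extension $\tilde\Lambda$ by $\{\pm1\}$ of the localization of Λ. Its class is $w_2(E)\in H^2(\Lambda;\mathbb Z/2)$. The groupoid $\tilde\Lambda$ is proper. It carries a tautological *equivariant* spinor system, on which the central element $-1$ acts as $-1$.

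These classes do not depend on the choices:

- Two families of charts are compared through their union.
- Changing the orientation tensors the spinors with an odd line, which does not change the extension.
- Two models are joined by the model $(Q\oplus Q',\ \cos t\,\Phi+\sin t\,\Phi')$ over $\Lambda\times[0,\pi/2]$. At each end it gives the original $T$ plus an identity operator, hence the original charts. Metrics and cut-off functions can be interpolated at the same time, and cohomology is homotopy invariant.

For an arbitrary Γ, take $Z$ as in (R3) and put $\Lambda=\Gamma\ltimes Z$. Each map $\Lambda^{(p)}\to\Gamma^{(p)}$ has a section and convex fibres, and is a homotopy equivalence. By (R5),
$$H^*(\Gamma;\mathbb Z/2)\cong H^*(\Lambda;\mathbb Z/2).$$
We define $w_k(E)$ on Γ through this isomorphism, using the pull-back of $E$ to Λ.

Adding a line bundle $L$ to $Q$ shows that $w_1(E\oplus L)=w_1(E)+w_1(L)$. If $E$ comes from an equivariant map $C\to E^0$, we can take $Q=E^0$ with a Λ-invariant metric. Then $P=C$, and $(P,Q)$ is itself a global chart. This gives the usual classes of $E^0-C$.

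## 4. Proof of Theorem A

**Proposition 4.** *In the situation of §3.2, suppose that $d=0$ and that a Λ-equivariant spinor system $(S_i)$ is given over $Z$. Then there is $x\in KK^\Lambda(C_0(Z),B)$ such that, for every nuclear Λ-algebra $D$, the descent*
$$x_D\in KK\big(D\rtimes\Lambda,\ (D\otimes_ZB)\rtimes\Lambda\big)$$
*of $1_D\otimes x$ is invertible.*

*Proof.* Put $A_i=C^*(\mathcal K|_{Q_i})=C_0(Q_i)\rtimes P_i$. Let $X_i$ be the closure of $C_c(r^{-1}(Q_i))$ in $B$. The set $Q_i$ meets every orbit of $\mathcal K$ over $O_i$. So $X_i$ is an equivariant imprimitivity bimodule between $A_i$ and $B|_{O_i}$. In particular $B$ is nuclear.

**Step 1: local cycles.** On $A_i\otimes_ZS_i$, in the coordinates $(p,y)$, consider
$$\Theta_i=\Theta'+\Theta'',\qquad \Theta'=c(y+Tp),\qquad\Theta''=\sum_k\hat c(e_k)\frac{\partial}{\partial p_k},\tag{7}$$
where $(e_k)$ is an orthonormal frame of $P_i$. The operators $\Theta'$ and $\Theta''$ come from the nondegenerate actions of $C_0(Q_i)$ and of $C^*(P_i)=C_0(P_i^*)$. So they are regular and self-adjoint.

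Both operators and their resolvents preserve the fibrewise Schwartz sections with compact support in $O_i$. Their anticommutator is $\sum_k\hat c(e_k)c(Te_k)$, which is bounded. By (R7), $\Theta_i$ is regular and self-adjoint on $\operatorname{dom}\Theta'\cap\operatorname{dom}\Theta''$. It is odd and Λ-invariant.

Let $\rho=(\Theta_i+\sqrt{-1})^{-1}$. By the description of the domain,
$$\rho=(\Theta'+\sqrt{-1})^{-1}b'=(\Theta''+\sqrt{-1})^{-1}b''$$
with $b',b''$ adjointable. For $f\in C_0(O_i)$, the operator
$$f\rho^*\rho=b'^*\,f(\Theta'-\sqrt{-1})^{-1}(\Theta''+\sqrt{-1})^{-1}\,b''$$
is compact, because $C_0(Q_i)\,C^*(P_i)\subset A_i$.

Let $\chi(t)=\max(-1,\min(1,t))$. Put $\mathcal M_i=X_i\otimes_ZS_i$, and let $F_i$ be the operator induced by $\chi(\Theta_i)$ on $\mathcal M_i$. Then $(\mathcal M_i,F_i)$ is an equivariant Kasparov $(C_0(O_i),B|_{O_i})$-cycle.

**Step 2: changing charts.** Let $i\le j$ and work over $O_{ij}$. By (4), the map
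$$(w,(q,p,y))\mapsto(q+Tw,\ p+w,\ y)$$
identifies $P_{ij}\times_Zr^{-1}(Q_i)$ with $r^{-1}(Q_j)$. It respects the measures, the right $\mathcal K$-action and the Λ-action. Together with the spinor system it gives
$$\mathcal M_j\cong\mathcal M_i\,\hat\otimes_Z\big(L^2(P_{ij})\otimes\textstyle\bigwedge P_{ij}\big),$$
associatively in the indices.

We compare the operators in the regular representations of $\mathcal K$. These are jointly faithful, since each fibre $\mathcal K_z$ is equivalent to an action groupoid of an abelian group. In these representations the operators (7) are Euclidean Dirac operators with affine potentials, essentially self-adjoint on Schwartz functions. There we have
$$\Theta_j=\Theta_i\hat\otimes1+1\hat\otimes\Theta_{ij}.$$
In an eigenbasis of $|T|$ on $P_{ij}$, with eigenvalues $t_k\ge2^{-1/2}$, formula (6) gives
$$\Theta_{ij}=\sum_k\big(\varepsilon_k(t_kw_k+\partial_k)+\iota_k(t_kw_k-\partial_k)\big),$$
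$$\Theta_{ij}^2=\sum_k\big(-\partial_k^2+t_k^2w_k^2-t_k+2t_k\varepsilon_k\iota_k\big).$$

The kernel of this oscillator is spanned by the even unit vector
$$g_{ij}(w)=\prod_k(t_k/\pi)^{1/4}\;e^{-\langle w,|T|w\rangle/2}.$$
On its orthogonal complement, $\Theta_{ij}^2\ge2\min t_k>1$. The section $g_{ij}$ is continuous and invariant, and $g_{ik}=g_{ij}\otimes g_{jk}$.

Thus $v_{ji}\xi=\xi\otimes g_{ij}$ defines even, equivariant, adjointable isometries with $v_{kj}v_{ji}=v_{ki}$. The range of $v_{ji}$ reduces $\Theta_j$. On this range $\Theta_j$ acts as $\Theta_i$, and on its complement $\Theta_j^2\ge1$. Therefore
$$F_jv_{ji}=v_{ji}F_i,\qquad 1-F_j^2=v_{ji}(1-F_i^2)v_{ji}^*.\tag{8}$$

**Step 3: gluing.** For $z\in Z$, let $m(z)$ be the largest index with $z\in O_{m(z)}$. Through the maps $v$, regard each element of $\mathcal M_i$ as a section of the family $(\mathcal M_{m(z),z})_z$ that vanishes outside $O_i$.

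Pointwise inner products of such sections belong to $B$. By density it suffices to check this for $f\xi\in\mathcal M_i$ and $g\eta\in\mathcal M_j$, where $i\le j$, $0\le f\in C_0(O_i)$ and $0\le g\in C_0(O_j)$. Their inner product is $\langle v_{ji}(\sqrt{fg}\,\xi),\sqrt{fg}\,\eta\rangle$, which lies in $B|_{O_{ij}}$.

Let $\mathcal M$ be the completion of the span of these sections. It is a countably generated, graded, equivariant Hilbert $B$-module. The inclusion $u_i:\mathcal M_i\to\mathcal M|_{O_i}$ is adjointable: on $\mathcal M_j|_{O_{ij}}$ its adjoint is $v_{ji}^*$ if $i\le j$, and $v_{ij}$ otherwise.

By (8), the $F_i$ define an odd, invariant, self-adjoint contraction $F$ on $\mathcal M$, and
$$(1-F^2)|_{O_i}=u_i(1-F_i^2)u_i^*.$$
A partition of unity shows that $C_0(Z)(1-F^2)$ consists of compact operators. Put $x=[\mathcal M,F]$. Over $O_i$ this cycle is the sum of $(\mathcal M_i,F_i)$ and a degenerate cycle.

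**Step 4: invertibility in a chart.** Suppose that $D=C_0(O_i)D$, and restrict Λ to $O_i$. By Step 3 it suffices to treat the cycle defined by $\Theta_i$ on $A_i\otimes_ZS_i$.

Replace $T$ by $tT$, for $t\in[0,1]$. Step 1 then gives a cycle with values in $\tilde A=C_0(Q_i\times[0,1])\rtimes P_i$. At $t=0$, the Fourier transform turns it into Clifford multiplication on $C_0(Q_i\oplus P_i^*)\otimes_ZS_i$. This is the Thom class, which is invertible by (R1).

It remains to show that the evaluations at $0$ and $1$ are KK-equivalences on $(D\otimes_Z\tilde A)\rtimes\Lambda$. Pull back (R6) to the groupoid $P_i\rtimes\Lambda$ through the affine frame bundle, and descend. For every $(P_i\rtimes\Lambda)$-algebra $I$ we obtain
$$I\rtimes(P_i\rtimes\Lambda)\ \sim\ \big(I\otimes_ZC_0(P_i\oplus P_i)\big)\rtimes(P_i\rtimes\Lambda)\ \sim\ (I\otimes_ZC_0(P_i))\rtimes\Lambda.$$
The second equivalence is a Morita equivalence, since $P_i$ acts simply transitively on the first summand.

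Take for $I$ the kernel of either evaluation on $D\otimes_ZC_0(Q_i\times[0,1])$. As a Λ-algebra it is a cone, so the last algebra above is contractible. The evaluations are semisplit by nuclearity. Hence they are KK-equivalences.

**Step 5: from local to global.** By commutativity of exterior products, the classes $x_D$ commute with equivariant homomorphisms. They also commute with suspension. Call an invariant locally closed set $W\subset Z$ *good* if $x_{D|_W}$ is invertible for every nuclear $D$.

Let $W'\subset W$ be invariant and relatively open. Both crossed product functors take the extension
$$0\to D|_{W'}\to D|_W\to D|_{W\setminus W'}\to0$$
to a semisplit extension. Naturality, applied to the mapping cone of the quotient map, shows that the classes $x_D$ intertwine the boundary classes. By the five lemma, $W$ is good if $W'$ and $W\setminus W'$ are good.

By Step 4 and induction, $W$ is good whenever it is covered by finitely many $O_i$. A countable topological disjoint union of good sets is good, since $c_0$-sums are coproducts in KK.

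Finally, choose a proper continuous function $f:Z/\Lambda\to[0,\infty)$. The preimages in $Z$ of $\mathbb N$ and of $[0,\infty)\setminus\mathbb N$ are both such disjoint unions. So $Z$ is good. ∎

*Proof of Theorem A.* Assume first that $w_1(E)=0$, and stabilize so that $d=0$. Let $\Lambda=\Gamma\ltimes Z$ with $Z$ as in (R3), and let $E_Z$ be the pull-back of $E$ to Λ.

Let $D$ be a proper nuclear Γ-algebra. By universality of $Z$ it is a Λ-algebra. We have $D\rtimes E=D\rtimes E_Z$ and $D\rtimes_{w_2}\Gamma=D\rtimes_{w_2}\Lambda$.

Pull back $P,Q,T$ and the charts to $\tilde\Lambda$, and apply Proposition 4 to the tautological spinor system. The central element $-1$ acts trivially on $D$ and $B$. So each of the two crossed products by $\tilde\Lambda$ splits into a $+$ summand and a $-$ summand.

The central element acts as $-1$ on $\mathcal M$. The descended cycle is therefore the direct sum of a cycle from $-$ to $+$ and a cycle from $+$ to $-$. Since the sum is invertible, each of the two is invertible. Up to Morita equivalence, the first one goes from $D\rtimes_{w_2}\Lambda$ to $(D\otimes_ZB)\rtimes\Lambda$. With Lemma 3 we get
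$$D\rtimes_{w_2(E)}\Gamma\ \sim\ D\rtimes E,\tag{9}$$
naturally in the Λ-algebra $D$.

Now suppose that Γ has the Haagerup property, and let $D$ be any nuclear Γ-algebra. By (R4), $D$ is naturally $KK^\Gamma$-equivalent to the proper nuclear algebra $D\otimes_V\mathcal A$. Pull this equivalence back to $E$ and to a central extension representing $w_2(E)$, and descend. The central element acts trivially on the pulled-back cycles, so they preserve the $\pm$ summands. Hence (9) holds for $D$, naturally in $D$.

For general $E$, the VB-groupoid $E\oplus L$ has $w_1=0$ and virtual rank $d+1$. Apply the case just proved to it, with coefficients $D\otimes_VC_0(L)$. This gives
$$D\rtimes_{\tau(E)}\Gamma\ \sim\ (D\otimes_VC_0(L))\rtimes(E\oplus L)=(D\otimes_VC_0(L\otimes\mathbb C))\rtimes E\ \sim\ D\rtimes E.$$
The last step is the Thom isomorphism (R1) for a Hermitian line bundle. ∎

## 5. Proof of Theorem B

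### Preliminaries

Let $\tilde{\mathcal D}$ be the restriction of $\mathcal D$ to the complement of $V\times\mathbb R_+$, and put $\mathring{\mathcal N}=\mathcal N|_{N\setminus V}$. We use the following facts from [DS, §§3.3, 5.2, 6.1].

- The group $\mathbb R_+^*$ acts freely and properly on $\tilde{\mathcal D}$, with quotient $\mathcal B$.
- The elements $\hat\beta''$ and $\hat\beta_\Sigma$ are products of invertible Connes–Thom elements with the inclusions $j'':C^*\mathring{\mathcal N}\to C^*\mathcal N$ and $j_\Sigma:\Sigma_{\tilde{\mathcal D}}\to\Sigma_{\mathcal D}$.
- Since Γ is amenable, $\mathcal N$ is amenable and the symbol algebras are nuclear.

We also use a standard consequence of (R2).

**(S)** Let $H$ be a groupoid and let $X\subset H^{(0)}$ be closed. Let $X_0$ be the union of the orbits contained in $X$. Then $X_0$ is closed, and $C^*(H|_{H^{(0)}\setminus X})$ is a full hereditary subalgebra of the ideal $C^*(H|_{H^{(0)}\setminus X_0})$.

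The core of $\mathcal N$ is $C=\mathfrak AG|_V/\mathfrak A\Gamma$, and $\partial:C\to N$ is induced by the anchor. So $V_1$ is the zero set of $\partial$. It is closed, and it is Γ-invariant by (1).

Again by (1), the $\mathcal N$-orbit of $0_x$ is $\bigcup_{s\gamma=x}\partial C_{r\gamma}$. It lies in the zero section exactly when $x\in V_1$. The restriction of $\mathcal N$ to $V_1\subset N$ is a VB-groupoid over $\Gamma_1$ whose bundle of units has rank zero. It is split by its zero section, so it is the semidirect product $\mathcal N_1$ of §1.

### Proof of (a) and (b)

By (S), $C^*\mathring{\mathcal N}$ is a full hereditary subalgebra of the ideal $C^*\mathcal N'$ of $C^*\mathcal N$. The quotient by this ideal is $C^*\mathcal N_1$. Hence $K_j(C^*\mathcal N')\cong K_{j+1}(C^*\mathcal{SN})$, and
$$\mathrm{Cone}(j'')\sim C_0(\mathbb R)\otimes C^*\mathcal N_1.$$

Consider the extension
$$0\to C^*\mathcal N\to\Sigma_{\mathcal D}\to C_0(S^*\mathfrak A\mathcal D)\to0$$
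and its analogue for $\tilde{\mathcal D}$. They give a semisplit extension of cones
$$0\to\mathrm{Cone}(j'')\to\mathrm{Cone}(j_\Sigma)\to\mathrm{Cone}(j_S)\to0,$$
where $j_S$ is the inclusion of the algebras of functions on the cosphere bundles.

The map $j_S$ is the inclusion of an ideal. Its quotient is $C_0(S^*\mathfrak AG|_V\times[0,\infty))$, which is contractible. Therefore
$$\mathrm{Cone}(j_\Sigma)\sim\mathrm{Cone}(j'')\sim C_0(\mathbb R)\otimes C^*\mathcal N_1.\tag{10}$$

The mapping cone sequences, together with Theorem A for $\mathcal N$ and $\mathcal N_1$, give (a).

By (10), each of $\hat\beta''$ and $\hat\beta_\Sigma$ is invertible exactly when $C^*\mathcal N_1$ is KK-contractible. This algebra satisfies the UCT by (R4). So it is KK-contractible exactly when its K-theory $K^{\tau_1}_*(\Gamma_1)$ vanishes. This proves (b). ∎

### Proof of (c)

Let $H$ be one of $\mathcal B$, $\tilde{\mathcal D}$, $\mathcal D'$. Let $X$ be the boundary of $H^{(0)}$ and $W$ its complement. Write $H_{ad}$ for the adiabatic groupoid over $t\in[0,1]$. Let $J(H)$ be the C\*-algebra of its restriction to the complement of $X\times\{1\}$.

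The next lemma is a form of the known description of full symbols by the noncommutative tangent bundle [DLR, BL].

**Lemma 5.** *The cone of $C_0(H^{(0)})\to\Psi^*(H)/C^*(H|_W)$ has K-theory $K_*(J(H))$. Under this identification, the index is induced by $ev_1:J(H)\to C^*(H|_W)$.*

*Proof.* Consider the maps
$$\Psi^*(H_{ad})\xrightarrow{ev_0}\Psi^*(\mathfrak AH),\qquad \Psi^*(H_{ad})/J(H)\xrightarrow{ev_1}\Psi^*(H)/C^*(H|_W).$$
On principal symbols both are homotopy equivalences. On the kernels of the symbol maps, the first is a surjection with contractible kernel and the second is the identity of $C^*(H|_X)$. So both are isomorphisms in K-theory.

The algebra $\Psi^*(\mathfrak AH)$ consists of the functions on a closed ball bundle over $H^{(0)}$. It follows that $C_0(H^{(0)})\to\Psi^*(H_{ad})$ is also an isomorphism in K-theory.

The cone in the statement therefore has the same K-theory as the cone of $\Psi^*(H_{ad})\to\Psi^*(H_{ad})/J(H)$. By excision this is $K_*(J(H))$. Naturality of excision under $ev_1$ identifies the index. ∎

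We have $\mathcal B_{ad}=\tilde{\mathcal D}_{ad}/\mathbb R_+^*$. Lemma 5 and the Connes–Thom isomorphism give $\mathrm{Ell}_j\cong K_{j+1}(J(\tilde{\mathcal D}))$, compatibly with $ev_1$.

Apply (S) to the inclusion $J(\tilde{\mathcal D})\subset J(\mathcal D')$. The deleted units lie in $(V\setminus V_1)\times\mathbb R_+\times[0,1]$. At $t>0$ the orbit of each of them leaves this set, by the definition of $V_1$. At $t=0$ the orbits are points. So the resulting quotient is
$$C_0\big(\mathfrak A^*G|_{V\setminus V_1}\times[0,\infty)\big),$$
which is contractible. In the same way, $C^*\mathring G$ is a full hereditary subalgebra of $C^*G'$. Thus
$$\mathrm{Ell}_j\cong K_{j+1}(J(\mathcal D')),$$
and $\mathrm{Ind}$ is induced by $ev_1:J(\mathcal D')\to C^*G'\otimes C_0(\mathbb R_+^*)$.

Let $u\in[0,\infty)$ be the deformation parameter of $\mathcal D'$. The algebra $J(\mathcal D')$ is fibred over the pairs $(u,t)\ne(0,1)$. Its ideal over $\{u>0,\ t>0\}$ is $C^*G'\otimes C_0((0,\infty)\times(0,1])$, which is contractible.

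The quotient $\bar J$ lives over the two half-axes. Restriction to the origin gives
$$0\to\big[C_0(\mathfrak A^*G')\otimes C_0(0,\infty)\big]\oplus\big[C^*\mathcal N'\otimes C_0(0,1)\big]\to\bar J\to C_0(\mathfrak A^*\mathcal N')\to0.$$
The two half-axes carry the deformations that define φ and $\mathrm{ind}_{\mathcal N'}$. So the connecting map is $(\varphi,\mathrm{ind}_{\mathcal N'})$. Let $a$ and $-b$ be induced by the inclusions of the two summands. This gives the exact sequence in (c).

The ideal of $J(\mathcal D')$ over $\{u>0\}$ is $C^*(G'_{ad})\otimes C_0(0,\infty)$. Hence $\mathrm{Ind}\circ a=\mathrm{ind}_{G'}$.

The ideal over $\{t>0\}$ is the mapping cone of the inclusion $C^*G'\otimes C_0(0,\infty)\subset C^*\mathcal D'$. By the mapping cone description of connecting maps, $\mathrm{Ind}\circ b$ is the connecting map δ of this extension, up to a universal sign.

To find the sign, use the extension $C_0(0,\infty)\subset C_0[0,\infty)$. There the two half-axes form one line, and they orient it oppositely. The two inclusions then induce opposite maps, so $a=b$. Hence the sign is $+$, and $\mathrm{Ind}\circ b=\delta$. ∎

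This derivation of the exact sequence and of the two index formulas did not use amenability.

### Proof of (d)

By functoriality of the deformation to the normal cone, $\mathcal N_{ad}$ is a VB-groupoid over $\Gamma_{ad}$. The groupoid $\Gamma_{ad}$ is amenable, being the union of an open and a closed amenable invariant piece [Re].

Apply Theorem A with the coefficients $C_0(V\times[0,1])$, $C_0(V\times\{0\})$ and $C_0(V\times\{1\})$. By naturality, it identifies the two evaluations of $C^*\mathcal N_{ad}$ with
$$K^\tau_*(\mathfrak A\Gamma)\xleftarrow[\cong]{ev_0}K^\tau_*(\Gamma_{ad})\xrightarrow{ev_1}K_*^\tau(\Gamma).$$
The twisted analytic index is by definition $\mathrm{ind}_\Gamma^\tau=ev_1\circ ev_0^{-1}$. It is thus identified with $\mathrm{ind}_{\mathcal N}$. The restriction of $\mathcal N_{ad}$ to $V_1\times[0,1]$ likewise defines $\mathrm{ind}^{\tau_1}_{\Gamma_1}$ and identifies it with $\mathrm{ind}_{\mathcal N_1}$.

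By the exact sequence in (c), $a$ is bijective if and only if $\mathrm{ind}_{\mathcal N'}$ is. If $V_1=\emptyset$, this map is $\mathrm{ind}_{\mathcal N}$. In general, the five lemma shows that it is bijective when $\mathrm{ind}_{\mathcal N}$ and $\mathrm{ind}_{\mathcal N_1}$ are.

For $\Gamma=V$ we have $\Gamma_{ad}=V\times[0,1]$. Both twisted index maps are then bijective, by homotopy invariance of twisted K-theory. ∎

## 6. Examples

**Smallness is not necessary, and it cannot simply be dropped.** Let $G$ be the flow groupoid of the vector field $f(x)\partial_y$ on $\mathbb R^2$, and let $\Gamma=V=\mathbb R\times\{0\}$. Then $V_1=f^{-1}(0)$ and $K_j^{\tau_1}(\Gamma_1)=K^{j+1}(V_1)$.

- If $V_1=[0,\infty)$, both comparison elements are invertible, although $V$ is not small.
- If $V_1=\{0\}$, neither is invertible. Part (d) gives $\mathrm{Ell}_0\cong\mathrm{Ell}_1\cong\mathbb Z$, whereas $K^0(\mathfrak A^*G)=K^0(\mathbb R^3)=0$. So the formula of [DS] does not extend to this case without the correction in (d).

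**A case where smallness is necessary.** Let $\Gamma=V$. Suppose that $V_1$ is compact and that $\mathfrak AG|_{V_1}$ is orientable. By the Chern character and the cohomological Thom isomorphism, $K_*^{\tau_1}(\Gamma_1)\otimes\mathbb Q$ is the Čech cohomology $\check H^*(V_1;\mathbb Q)$, up to a shift. This vanishes only if $V_1$ is empty. So here the comparison elements are invertible exactly when $V$ is $\mathfrak AG$-small.

**Tangent groupoids.** The normal groupoid of the diagonal $\Gamma\subset\Gamma\times\Gamma$ is $T\Gamma\rightrightarrows TV$. It encodes the adjoint representation up to homotopy, which in general does not come from representations of Γ. Theorem A gives $K_*(C^*(T\Gamma))\cong K_*^{\tau(T\Gamma)}(\Gamma)$ for every Lie groupoid with the Haagerup property.
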